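\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbS}{{\mathbb{S}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\scl}{\mathrm{sc}}

\begin{document}

\title{On the best constant in Cwikel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cwikel's theorem \cite{Cwikel} bounds the singular values of the operator $M_fg(-i\nabla)$ on $L_2(\bbR^d)$ in terms of its symbol $f\otimes g$. Levitina, Sukochev and Zanin \cite{LSZ} recast it as the Hardy--Littlewood submajorisation
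\begin{equation}\label{submaj}
\mu^2(M_fg(-i\nabla))\prec\prec C\mu^2(f\otimes g).
\end{equation}
This paper is about the best constant in \eqref{submaj} for the multipliers behind the Cwikel--Lieb--Rozenblum inequality, namely
$$g(\xi)=|\xi|^{-s},\qquad s=\frac dp,\qquad p>2,\qquad f\in L_p(\bbR^d).$$
We equip $\bbR^{2d}$ with the measure $(2\pi)^{-d}dx\,d\xi$ and set
\begin{align*}
\sigma_N(f)&=\sum_{k=0}^{N-1}\mu^2\big(k,M_f(-\Delta)^{-s/2}\big),\\
\sigma^{\scl}_N(f)&=\int_0^N\mu^2(t,f\otimes g)\,dt=\frac p{p-2}\big(c_d\|f\|_p^p\big)^{2/p}N^{1-2/p},
\end{align*}
where $(2\pi)^dc_d$ is the volume of the unit ball. Since $\sigma_t^{\scl}$ is concave in $t$, it is enough to check \eqref{submaj} at the integers. The best constant is therefore
\begin{equation}\label{best}
C_{d,p}=\sup\Big\{\frac{\sigma_N(f)}{\sigma_N^{\scl}(f)}:\ N\geq1,\ 0\neq f\in L_p(\bbR^d)\Big\}.
\end{equation}
By duality, finding $C_{d,p}$ is the same as finding the best constant in the inequality of Lieb \cite{Lieb_orth} and Rumin \cite{Rumin},
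\begin{equation}\label{rumin}
\tr\big(\gamma^{1/2}(-\Delta)^s\gamma^{1/2}\big)\geq K\int_{\bbR^d}\gamma(x,x)^{\frac d{d-2s}}dx,\qquad 0\leq\gamma\leq(-\Delta)^{-s}.
\end{equation}

The problem of finding this constant was raised by Frank \cite[Section 4]{Frank}. His results give $C_{d,p}\leq(\frac{p+2}{p-2})^{1-2/p}$, and he singled out two candidates. The first is the semiclassical constant $1$, which arises from Weyl's law as $N\to\infty$. The second is the Sobolev constant
$$S_{d,p}=\frac{p-2}{p}\Big(\frac{d!}2\Big)^{2/p}\frac{\Gamma(\frac d2-s)}{\Gamma(\frac d2+s)},$$
which by Lieb's theorem \cite{Lieb_HLS} is the maximum in \eqref{best} for $N=1$. For the Lieb--Thirring inequality on the line, the larger of the two analogous candidates is now known to be optimal (see \cite{RS}, \cite{OpenAI}). The same holds in the plane for small exponents \cite{FI}. We show that Cwikel estimates behave differently.

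Our first result rules out the Sobolev constant for all values of the parameters.

\begin{theorem}\label{thm_binding}
Let $d\geq1$, $p>2$, $N\geq1$ and $0\neq f\in L_p(\bbR^d)$. There exists $\tilde f\in L_p(\bbR^d)$ such that
$$\|\tilde f\|_p^p<2\|f\|_p^p,\qquad \sigma_{2N}(\tilde f)>2\sigma_N(f).$$
In particular, the supremum in \eqref{best} is never attained, and $C_{d,p}>S_{d,p}$.
\end{theorem}

What happens to the semiclassical constant depends on the dimension. We call $f$ \emph{regular} if $(1+|x|^2)^sf(x)$ is the stereographic image of a smooth strictly positive function on $\bbS^d$.

\begin{theorem}\label{thm_low}
Let $d\leq2$ and $p>2$, or let $d=3$ and $p\geq20$. There exists a radial regular function $f$ such that $\sigma_N(f)>\sigma^{\scl}_N(f)$ for infinitely many $N$.
\end{theorem}

\begin{corollary}\label{cor_main}
If $d\leq2$ and $p>2$, or if $d=3$ and $p\geq20$, then
$$C_{d,p}>\max\{1,S_{d,p}\}.$$
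Thus neither the semiclassical nor the Sobolev constant is optimal in \eqref{submaj} or in \eqref{rumin}.
\end{corollary}

Our third result shows that there are no examples of this kind above dimension three. It covers the Laplacian ($p=d$) for every $d\geq3$, with no assumption on the closed trajectories of the symbol.

\begin{theorem}\label{thm_high}
Let $d\geq4$ and $p>2$, or let $d=3$ and $2<p\leq6$. For every regular function $f$ we have $\sigma_N(f)<\sigma_N^{\scl}(f)$ for all but finitely many $N$.
\end{theorem}

These results fall short of determining $C_{d,p}$. In Theorem \ref{thm_high} the exceptional values of $N$ depend on $f$, and we do not decide whether $C_{d,p}=1$ in that range. We also leave open which of Theorems \ref{thm_low} and \ref{thm_high} extends to $d=3$, $6<p<20$. For bounds on the constant in the usual weak Schatten quasi-norm, which is a different problem, see \cite{HKRV}.

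Let us describe the proofs and their sources. The idea that two distant copies of a potential may do better than one is due to Frank, Gontier and Lewin \cite{FGL}, who applied it to the Lieb--Thirring inequality in a certain range of exponents. In Section \ref{sec_binding} we join the copies by inversion in a small sphere (compare \cite{FL}), and this works for all exponents.

A regular function defines a conformal metric on $\bbS^d$. In Section \ref{sec_asymptotics} we show that at high energy the deviation from the semiclassical value has two parts of the same order. One is the total scalar curvature of this metric, and the other is an oscillation produced by its closed geodesics. Such oscillations are well known (see \cite{DG}, \cite{SV}). They were used against the Lieb--Thirring conjecture by Helffer and Robert \cite{HR}, and the round sphere was used in a similar way by Glaser, Grosse and Martin \cite{GGM}.

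The round sphere gives Theorem \ref{thm_low} only when $d+2s<3$. The new ingredient in Section \ref{sec_low} is that a chain of overlapping spheres keeps a fixed proportion of the closed geodesics of each sphere, while its necks cancel curvature. In Section \ref{sec_high} we use Fenchel's theorem on the total curvature of closed curves to show that in higher dimensions the curvature term always prevails.

Throughout the paper we write $\nu=d-2s$, $r=p/2$ and $q=d/\nu$, so that $\frac1r+\frac1q=1$. Implied constants may depend on $d$, $p$ and $f$.

\section{Preliminaries}\label{sec_prel}

Let $G=(-\Delta)^{-s}$. Its kernel is a positive multiple of $|x-y|^{-\nu}$, and it maps $L_{(2q)'}(\bbR^d)$ boundedly into $L_{2q}(\bbR^d)$. For $0\leq V\in L_r(\bbR^d)$ the operator $K_V=V^{1/2}GV^{1/2}$ is positive and compact. If $V=|f|^2$, then $\sigma_N(f)$ is the sum of its $N$ largest eigenvalues. By Ky Fan's principle, this is the largest trace of a compression of $K_V$ to an $N$-dimensional subspace.

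\subsection{Passage to the sphere}
Let $h_0$ be the round metric on $\bbS^d$. Let $P$ be the operator on $L_2(\bbS^d)$ which acts on spherical harmonics of degree $\ell$ as multiplication by $\Gamma(\ell+\frac d2+s)/\Gamma(\ell+\frac d2-s)$. It is a classical elliptic pseudodifferential operator of order $2s$.

If $f=e^{s\phi}$ is regular, then $h=e^{2\phi}|dx|^2$ extends to a smooth metric $h=e^{2w}h_0$ on $\bbS^d$, and $\Vol(h)=\|f\|_p^p$. Stereographic projection identifies $K_{f^2}$ with $e^{sw}P^{-1}e^{sw}$ (see \cite{Lieb_HLS}, \cite{Beckner}). We set
$$Q=(e^{-sw}Pe^{-sw})^{1/(2s)}.$$
By \cite{Seeley}, this is a positive classical pseudodifferential operator with principal symbol $|\xi|_h$. We denote by $\omega_j$ its eigenvalues, by $e_j$ an orthonormal basis of eigenfunctions, and by $n(\omega)$ the counting function. We also set
\begin{align*}
\cR(\omega)&=\sum_j(\omega_j^{-2s}-\omega^{-2s})_+=2s\int_0^\omega n(t)t^{-2s-1}dt,\\
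\cR^{\scl}(\omega)&=\frac{2s}{\nu}c_d\Vol(h)\,\omega^\nu.
\end{align*}

\begin{lemma}\label{legendre}
\begin{enumerate}
\item[(i)] If $\cR(\omega)>\cR^{\scl}(\omega)$ for arbitrarily large $\omega$, then $\sigma_N(f)>\sigma_N^{\scl}(f)$ for infinitely many $N$.
\item[(ii)] If $\cR(\omega)<\cR^{\scl}(\omega)$ for all large $\omega$, then $\sigma_N(f)<\sigma_N^{\scl}(f)$ for all large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sigma_N\leq\cR(\omega)+N\omega^{-2s}$, with equality for $N=n(\omega)$. Likewise, $\sigma_N^{\scl}\leq\cR^{\scl}(\omega)+N\omega^{-2s}$, with equality for $N=c_d\Vol(h)\omega^d$. Use the first relation between $N$ and $\omega$ in (i), and the second in (ii).
\end{proof}

\subsection{Facts from spectral asymptotics}
Let $d\geq2$. Let $m$ be the Liouville measure on the unit cosphere bundle of $h$, normalised to have mass $dc_d\Vol(h)$. For the round metric this mass is
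$$m_0=\frac2{(d-1)!}.$$
Let $\tau(x,\xi)\in(0,\infty]$ be the least period of the geodesic through $(x,\xi)$. This function is lower semicontinuous, and $T_0=\inf\tau>0$. We fix an even real Schwartz function $\chi$ such that $\hat\chi\in C_c^\infty(-T_0,T_0)$ and $\hat\chi=1$ near $0$.

For a classical pseudodifferential operator $B$ of order $0$, with principal symbol $b$, we consider the measure
$$n_B=\sum_j\langle Be_j,e_j\rangle\delta_{\omega_j}.$$
In particular, $n_I=dn$. We use the following standard results.

\begin{enumerate}
\item[(A)] (\cite[\S\S1--2]{DG}, \cite[\S29.1]{Hormander}.) We have $n(\omega+1)-n(\omega)=O(\omega^{d-1})$. The function $n_I*\chi$ has a complete asymptotic expansion in the powers $\omega^{d-1-k}$, $k\geq0$. If $\tau\geq T$ on $\WF(B)$ and $\hat\eta\in C_c^\infty(-T,T)$, then
$$(n_B*\eta)(\omega)=\omega^{d-1}\int_\bbR\eta\cdot\int b\,dm+O(\omega^{d-2}).$$
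\item[(B)] (\cite{Seeley}, \cite{KV}.) For smooth $u$, the function $\tr(M_uQ^{-z})$ continues meromorphically to $\mathbb C$ and is regular at $0$. Let $\zeta(z)=\tr Q^{-z}$. Its residue at $d-k>0$ is the integral over $\bbS^d$ of a smooth density. In any chart, this density is $(2\pi)^{-d}$ times the integral over $|\xi|=1$ of the term of degree $-d$ in the symbol of $Q^{k-d}$.
\item[(C)] (\cite{KV}.) A classical operator $A$ of non-integer order has a canonical density $t_A$, natural under diffeomorphisms, such that $t_{M_uA}=ut_A$. The functional $\TR(A)=\int t_A$ satisfies $\TR(M_uA)=\TR(AM_u)$. Moreover, $\zeta(z)=\TR(Q^{-z})$ for $z\notin\bbZ$.
\end{enumerate}

We also need H\"ormander's one-sided form of Bohr's inequality \cite{Hormander_Bohr}, in the limiting case where the second derivative is bounded from one side only.

\begin{enumerate}
\item[(D)] Let $Y$ be a bounded continuous real function on $\bbR$ with no spectrum in $(-T,T)$. If $Y''\geq-c$ in the sense of distributions, then
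$$-\frac c{12}\Big(\frac{2\pi}T\Big)^2\leq Y\leq\frac c{24}\Big(\frac{2\pi}T\Big)^2.$$
\end{enumerate}
For $T=2\pi$ and $c=1$, both bounds are attained by the $1$-periodic function $Y_*$ equal to $\frac1{24}-\frac{x^2}2$ on $[-\frac12,\frac12]$.

\section{Absence of maximisers}\label{sec_binding}

In this section $d\geq1$ and $p>2$ are arbitrary, and no smoothness is assumed.

\begin{proof}[Proof of Theorem \ref{thm_binding}]
Let $V=|f|^2$. The operator $K_V$ has infinite rank. Let $\psi_1,\dots,\psi_N$ be real orthonormal eigenfunctions corresponding to its largest eigenvalues $\lambda_1,\dots,\lambda_N>0$. We set
$$F_j=V^{1/2}\psi_j,\qquad u_j=GF_j\in L_{2q},\qquad\rho=\sum_{j=1}^N\lambda_j^{-1}u_j^2\in L_q.$$
Then $V^{1/2}u_j=\lambda_j\psi_j$ and $\int V\rho=\sigma_N(f)$. After a translation, we may assume that $0$ is an $L_r$-Lebesgue point of $V$ and an $L_q$-Lebesgue point of $\rho$, and that $V(0)\rho(0)>0$.

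For $\varepsilon>0$ let $x^*=\varepsilon^2x/|x|^2$ and
$$W(x)=\begin{cases}V(x),&|x|>\varepsilon,\\ (\varepsilon/|x|)^{4s}V(x^*),&|x|<\varepsilon.\end{cases}$$
Then $\int W^r=2\int_{|x|>\varepsilon}V^r<2\int V^r$. We claim that $\tilde f=W^{1/2}$ has the required property for small $\varepsilon$.

Since $|x^*-y^*|=\varepsilon^2|x-y|/(|x||y|)$, the operator $K_W$ commutes with the unitary involution $(J\psi)(x)=(\varepsilon/|x|)^d\psi(x^*)$. Fix $M>1$ so large that
$$\beta=\int_{1/M<|z|<1}|z|^{-4s}dz-\int_{|z|<1}dz>0,$$
and set
$$W_1=W1_{\{|x|>\varepsilon/M\}},\qquad \xi_j=\lambda_j^{-1}W_1^{1/2}u_j.$$
As $\varepsilon\to0$, we have $V(\varepsilon\,\cdot)\to V(0)$ locally in $L_r$ and $\rho(\varepsilon\,\cdot)\to\rho(0)$ locally in $L_q$. Hence
\begin{equation}\label{gain}
\sum_{j=1}^N\lambda_j\|\xi_j\|_2^2=\int W_1\rho=\sigma_N(f)+\beta V(0)\rho(0)\varepsilon^d+o(\varepsilon^d).
\end{equation}
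For the same reason, the integrals of $\xi_j^2$ and $\psi_j^2$ over $\{|x|<M\varepsilon\}$ are $O(\varepsilon^d)$.

Let $\Gamma$ be the Gram matrix of the $2N$ vectors $\xi_j$, $J\xi_j$. Let $H$ be the matrix of the form of $K_W$ on these vectors, and let
$$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N,\lambda_1,\dots,\lambda_N).$$
We have $\xi_j=\psi_j$ for $|x|>\varepsilon$, and $\xi_j\cdot J\xi_k$ is supported in the inversion-invariant annulus $\varepsilon/M\leq|x|\leq M\varepsilon$. Therefore $\Gamma=I+O(\varepsilon^d)$.

The functions $F_j'=W^{1/2}\xi_j$ converge to $F_j$ in $L_{(2q)'}$, by H\"older's inequality. The functions $W^{1/2}J\xi_j$ are bounded in $L_{(2q)'}$ and supported in $\{|x|\leq M\varepsilon\}$, so they converge weakly to $0$. Therefore $H=\Lambda+o(1)$.

Since $\langle F_j'-F_j,G(F_j'-F_j)\rangle\geq0$, we have
$$\langle\xi_j,K_W\xi_j\rangle=\langle F_j',GF_j'\rangle\geq2\langle F_j',u_j\rangle-\lambda_j=2\lambda_j\|\xi_j\|_2^2-\lambda_j.$$
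The same holds for $J\xi_j$, so that $\tr H\geq2\tr(\Gamma\Lambda)-\tr\Lambda$. By Ky Fan's principle,
$$\sigma_{2N}(\tilde f)\geq\tr(\Gamma^{-1}H)=\tr H-\tr\big((\Gamma-I)\Lambda\big)+o(\varepsilon^d)\geq\tr(\Gamma\Lambda)+o(\varepsilon^d).$$
By \eqref{gain}, the right hand side exceeds $2\sigma_N(f)$ for small $\varepsilon$. This proves the claim.

Finally, $\sigma^{\scl}_{2N}(\tilde f)<2\sigma_N^{\scl}(f)$, so the pair $(2N,\tilde f)$ gives a larger quotient in \eqref{best} than $(N,f)$. Taking $N=1$ and Lieb's maximiser for $f$, we obtain $C_{d,p}>S_{d,p}$.
\end{proof}

\section{The second term of the Riesz mean}\label{sec_asymptotics}

The main result of this section is Proposition \ref{two_terms}. We begin with the round metric, for which everything can be computed.

\begin{lemma}\label{round}
Let $d\geq1$, $h=h_0$ and $t=L+\frac d2$ with $L\in\mathbb N$. As $L\to\infty$, we have
$$\cR(t)-\cR^{\scl}(t)=2s\,t^{\nu-2}\Big(\frac{3-d-2s}{24}\cdot\frac2{(d-1)!}+o(1)\Big).$$
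\end{lemma}
\begin{proof}
For real $b$, Stirling's formula gives
$$\Pi_b(t):=\frac{\Gamma(t+\frac{1+b}2)}{\Gamma(t+\frac{1-b}2)}=t^b\Big(1-\frac{b(b^2-1)}{24t^2}+O(t^{-4})\Big).$$
In particular, the eigenvalue of $Q$ on harmonics of degree $\ell$ is
\begin{equation}\label{round_eigen}
\ell+\tfrac{d-1}2+O(\ell^{-1}).
\end{equation}
Thus, for large $L$, the eigenvalues below $t$ are those with $\ell\leq L$. Their number is $N=\frac2{d!}\,t\,\Pi_{d-1}(t)$, and
$$\sigma_N=\frac{2}{(d-1)!\,\nu}\,\Pi_{d-1}(t)\,\Pi_{1-2s}(t).$$
The last formula holds for $L=0$. The induction step follows from the multiplicity $\frac{(2L+d-1)(L+d-2)!}{(d-1)!\,L!}$ and the identity
$$(t-s)(t+\tfrac d2-1)-(t-\tfrac d2)(t+s-1)=\nu(t-\tfrac12).$$
Hence
\begin{align*}
\cR(t)&=\sigma_N-Nt^{-2s}\\
&=\frac{2s}\nu\cdot\frac2{d!}\,t^\nu\Big(1-d\,\frac{(d-1)(d-2)-(2s-1)(2s-2)}{24t^2}+O(t^{-4})\Big).
\end{align*}
The numerator of the last fraction equals $\nu(d+2s-3)$, and $c_d\Vol(h_0)=2/d!$.
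\end{proof}

In the rest of this section $d\geq2$. Define $\kappa$ by $\hat\kappa(t)=(\hat\chi(t)-1)/t^2$, so that $\kappa''=\delta_0-\chi$. Since $\hat\kappa$ vanishes near $0$, the function $\kappa$ is continuous, rapidly decreasing, and has rapidly decreasing primitives of every order. We set
$$y_B(\omega)=\omega^{1-d}(n_B*\kappa)(\omega),\qquad y=y_I.$$
By (A), these functions are bounded for $\omega\geq1$.

We study them through the rescaled measures $\omega^{1-d}n_B(\omega+\cdot)$. By (A), such a measure has variation $O((1+|x|/\omega)^{d-1})$ on $[x,x+1]$. Hence every sequence $\omega\to\infty$ has a subsequence along which these measures converge vaguely to a translation bounded measure $\mathsf n_B$. Along this subsequence,
\begin{equation}\label{limit}
\omega^{1-d}(n_B*\eta)(\omega+x)\to(\mathsf n_B*\eta)(x)
\end{equation}
for every continuous rapidly decreasing $\eta$. We call $\mathsf n_B$ a \emph{limit measure}.

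For the round metric and $\omega=L+\frac d2$, \eqref{round_eigen} shows that $\mathsf n_I=m_0\sum_{j\in\bbZ}\delta_{j+1/2}$. The function $\mathsf n_I*\kappa$ is periodic with mean zero, and its second derivative is $\mathsf n_I-m_0$. So it equals $m_0Y_*$, and
\begin{equation}\label{round_y}
\lim_{L\to\infty}y(L+\tfrac d2)=\frac{m_0}{24}\qquad\text{if }h=h_0.
\end{equation}

\begin{lemma}\label{bohr}
Let $B\geq0$ and let $\tau\geq T$ on $\WF(B)$. Then
$$-\frac1{12}\Big(\frac{2\pi}T\Big)^2\int b\,dm\leq\liminf_{\omega\to\infty}y_B(\omega)\leq\limsup_{\omega\to\infty}y_B(\omega)\leq\frac1{24}\Big(\frac{2\pi}T\Big)^2\int b\,dm.$$
\end{lemma}
\begin{proof}
We may assume that $T\geq T_0$. Let $\mathsf n_B\geq0$ be a limit measure, and set $Y=\mathsf n_B*\kappa$ and $c=\int b\,dm$. By (A) and \eqref{limit}, we have $\mathsf n_B*\eta=c\int\eta$ whenever $\hat\eta\in C_c^\infty(-T,T)$. Since $\int\kappa=0$, it follows that $Y*\eta=0$. Thus $Y$ has no spectrum in $(-T,T)$. Moreover,
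$$Y''=\mathsf n_B-\mathsf n_B*\chi=\mathsf n_B-c\geq-c.$$
Every limit point of $y_B$ has the form $Y(0)$, so the assertion follows from (D).
\end{proof}

\begin{lemma}\label{coefficients}
We have
$$(n*\chi)(\omega)=c_d\Vol(h)\,\omega^d+\alpha\,\omega^{d-2}\int\Scal_h\,d\mathrm{vol}_h+O(\omega^{d-3}),$$
where $\alpha$ depends only on $d$ and $s$.
\end{lemma}
\begin{proof}
For $\operatorname{Re}z>d$ we have $\zeta(z)/z=\int_0^\infty n(t)t^{-z-1}dt$. The function $n-n*\chi=(n_I*\kappa)'$ has primitives of every order which are $O(t^{d-1})$. Its contribution to the integral over $[1,\infty)$ therefore extends to an entire function of $z$.

Integrating the expansion in (A), we obtain
$$(n*\chi)(\omega)=a_0\omega^d+a_1\omega^{d-1}+a_2\omega^{d-2}+O(\omega^{d-3}),\qquad a_k=\operatorname*{Res}_{z=d-k}\frac{\zeta(z)}z.$$
There is no logarithmic term, because $\zeta$ is regular at $0$. By (A), $a_0=c_d\Vol(h)$.

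Let $k<d$. We compute the density in (B) in the stereographic chart, where $Q^{2s}$ is $e^{-s\phi}(-\Delta)^se^{-s\phi}$. By the symbolic calculus, this density is $e^{(d-k)\phi}$ times a universal polynomial in the derivatives of $\phi$. Each monomial contains $k$ differentiations in total, and the polynomial is $O(d)$-invariant. For $k=1$ such a polynomial vanishes, so $a_1=0$. For $k=2$ it is a linear combination of $\Delta\phi$ and $|\nabla\phi|^2$.

If $d\geq3$, we may integrate by parts, since $e^\phi=O(|x|^{-2})$ and $\nabla\phi=O(|x|^{-1})$. It follows that $a_2$ is a universal multiple of
\begin{equation}\label{total_scal}
D:=\int_{\bbR^d}e^{(d-2)\phi}|\nabla\phi|^2dx=\frac1{(d-1)(d-2)}\int\Scal_h\,d\mathrm{vol}_h.
\end{equation}

If $d=2$, then $a_2=\zeta(0)$. Along the path of metrics $e^{2tw}h_0$ we have $\partial_t\zeta(z)=z\tr(M_wQ^{-z})$, which vanishes at $z=0$ by (B). So $a_2$ does not depend on $h$. By the Gauss--Bonnet theorem, neither does $\int\Scal_h\,d\mathrm{vol}_h=8\pi$.
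\end{proof}

\begin{proposition}\label{two_terms}
Let $d\geq2$ and let $f$ be regular. As $\omega\to\infty$, we have
\begin{equation}\label{main_formula}
\cR(\omega)-\cR^{\scl}(\omega)=2s\,\omega^{\nu-2}\big(y(\omega)-a(h)+o(1)\big),
\end{equation}
where
\begin{equation}\label{def_a}
a(h)=\frac{d+2s-2}{24}\cdot\frac{c_d}{d-1}\int\Scal_h\,d\mathrm{vol}_h.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi=n_I*\kappa$. By Lemma \ref{coefficients},
\begin{equation}\label{n_expansion}
n(t)=a_0t^d+a_2t^{d-2}+\Phi'(t)+O(t^{d-3}),\qquad t\geq1.
\end{equation}
Both $\Phi$ and one of its primitives are $O(t^{d-1})$.

Suppose that $\nu>2$. We multiply \eqref{n_expansion} by $t^{-2s-1}$ and integrate over $[1,\omega]$, integrating the term with $\Phi'$ by parts twice. This gives \eqref{main_formula} with $a_2/(2-\nu)$ in place of $a(h)$.

Suppose that $\nu<2$. We treat $\int_\omega^\infty n(t)t^{-z-1}dt$ in the same way for $\operatorname{Re}z>d$. The resulting remainder is holomorphic for $\operatorname{Re}z>d-3$. Continuing to $z=2s$, we obtain
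\begin{equation}\label{with_zeta}
\cR(\omega)-\cR^{\scl}(\omega)=\zeta(2s)+2s\,\omega^{\nu-2}\Big(y(\omega)-\frac{a_2}{2-\nu}\Big)+O(\omega^{\nu-3}).
\end{equation}
For the round metric, Lemma \ref{round} now shows that $\zeta(2s)=0$. If $\nu\neq1$, then $2s\notin\bbZ$. By (C), the density $t_{P^{-1}}$ is rotation invariant and has integral zero, so it vanishes. Hence, for every $h$,
$$\zeta(2s)=\TR(e^{sw}P^{-1}e^{sw})=\int e^{2sw}t_{P^{-1}}=0.$$

Thus, for $\nu\notin\{1,2\}$, formula \eqref{main_formula} holds with some universal multiple of $\int\Scal_h\,d\mathrm{vol}_h$ in place of $a(h)$. By Lemma \ref{round} and \eqref{round_y}, its value for $h=h_0$ is $\frac{d+2s-2}{24}m_0$. Since $\Scal_{h_0}=d(d-1)$, this proves \eqref{def_a}.

It remains to consider $\nu\in\{1,2\}$. Keep $h$ fixed and let $s$ vary. The operators $Q$ depend smoothly on $s$ and have the same principal symbol, so the estimates in (A) are locally uniform in $s$. Consequently, the remainder in \eqref{with_zeta} is uniform as $\nu$ increases to $1$ or to $2$. In \eqref{with_zeta} we have $\zeta(2s)=0$ and $a_2/(2-\nu)=a(h)$. For fixed $\omega$, the quantities $\cR(\omega)$ and $y(\omega)$ are continuous in $s$. We may therefore pass to the limit.
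\end{proof}

\section{Counterexamples in dimensions one, two and three}\label{sec_low}

For $d=1$, Theorem \ref{thm_low} follows from Lemmas \ref{round} and \ref{legendre}, since $3-d-2s>0$. In the rest of this section $d\in\{2,3\}$.

We first construct the metric. Fix an integer $k\geq2$ and a small $\delta>0$. Let
$$\Sigma=\Big\{\frac{2\pi j}3:\ 0\leq j<k\Big\},\qquad \varrho_0(u)=\cos(\operatorname{dist}(u,\Sigma)),\qquad -\frac\pi2\leq u\leq\max\Sigma+\frac\pi2.$$
The function $\varrho_0$ has $k-1$ corners, at which it equals $\frac12$. We smooth it on small intervals around the corners, contained in $\{\varrho_0<\frac12+\delta\}$. We do this so that the new function $\varrho$ satisfies $\frac12\leq\varrho\leq\frac12+\delta$ and $|\varrho'|\leq1$ on these intervals. We set
$$h=du^2+\varrho(u)^2h_{\bbS^{d-1}}.$$

Let $v=\int du/\varrho$ and $|x|=e^v$. Then $h=\varrho^2|x|^{-2}|dx|^2$. Wherever $\varrho$ is a translate of the cosine, it has the form $1/\cosh(v-v_j)$, and there $h$ coincides with the image $h_j$ of the round metric under a dilation. This happens near both poles, so $h$ is the metric of a radial regular function $f$. It also happens on each of the $k$ components $\Omega_1,\dots,\Omega_k$ of the set $\{\varrho>\frac12+\delta\}$.

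In the next two lemmas, $O(1)$ denotes a quantity bounded independently of $k$ and $\delta$, and $o_\delta(1)$ denotes a quantity which tends to zero as $\delta\to0$ for fixed $k$.

\begin{lemma}\label{chain_curvature}
If $d=2$, then $a(h)=O(1)$. If $d=3$, then
$$a(h)=\frac{km_0}{24}(1+2s)\Big(\frac23-\frac1{2\sqrt3\,\pi}\Big)+O(1)+o_\delta(1).$$
\end{lemma}
\begin{proof}
For $d=2$ this is the Gauss--Bonnet theorem. For $d=3$ we have $\Scal_h=-4\varrho''/\varrho+2(1-\varrho'^2)/\varrho^2$, and an integration by parts gives
$$\int\Scal_h\,d\mathrm{vol}_h=8\pi\int(1+\varrho'^2)\,du.$$
Since $|\varrho'|\leq1$, replacing $\varrho$ by $\varrho_0$ changes this by $o_\delta(1)$. Each of the $k$ intervals of length $\frac{2\pi}3$ centred at the points of $\Sigma$ then contributes $8\pi(\pi-\frac{\sqrt3}4)$, and the two end caps contribute $O(1)$. For the round sphere the integral equals $12\pi^2$, and $a(h_0)=\frac{m_0}{24}(1+2s)$.
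\end{proof}

\begin{lemma}\label{chain_oscillation}
We have
$$\liminf_{L\to\infty}y(L+\tfrac d2)\geq\frac{km_0}{24}(1-2^{1-d})+O(1)+o_\delta(1).$$
\end{lemma}
\begin{proof}
Let $c\in[0,1]$ be the Clairaut integral, that is, the length of the angular momentum of a unit covector. Along a geodesic we have $\dot u^2=1-c^2/\varrho^2$, and in particular $c\leq\varrho$. The projection of the geodesic to $\bbS^{d-1}$ moves along a great circle with speed $c/\varrho^2$.

Choose a smooth partition of unity $b_1+b_2+b_3=1$ on $[0,\infty)$ with
$$\operatorname{supp}b_1\subset[0,\tfrac12),\quad \operatorname{supp}b_2\subset(\tfrac12-\delta,\tfrac12+3\delta),\quad \operatorname{supp}b_3\subset(\tfrac12+2\delta,\infty).$$
Let $\mathcal L=-\Delta_{\bbS^{d-1}}$ act in the angular variables. It is a differential operator on $\bbS^d$ which commutes with $Q$. So $\mathcal LQ^{-2}$ is a positive operator of order $0$ with principal symbol $c^2$. The functions $t\mapsto b_i(\sqrt t)$ are smooth. By the functional calculus \cite[Chapter XII]{Taylor},
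$$B_i=b_i\big((\mathcal LQ^{-2})^{1/2}\big)\geq0$$
is a pseudodifferential operator with principal symbol $b_i(c)$, and $c\in\operatorname{supp}b_i$ on $\WF(B_i)$. We have $y=y_{B_1}+y_{B_2}+y_{B_3}$, and we estimate the three terms separately.

A geodesic with $c<\frac12$ can turn back only in the end caps, so it has $\tau\geq\frac{4\pi k}3$. The mass of $m$ is at most a constant multiple of $k$. By Lemma \ref{bohr}, $\liminf y_{B_1}$ is bounded from below independently of $k$ and $\delta$.

A geodesic with $c>0$ has angular speed at most $1/c$, so it has $\tau\geq2\pi c$. Hence $\tau\geq1$ on $\WF(B_2)$. Since $\int b_2(c)\,dm=o_\delta(1)$, Lemma \ref{bohr} gives $\limsup|y_{B_2}|=o_\delta(1)$.

It remains to treat $B_3$. Since $c\leq\varrho$, the set $\WF(B_3)$ is contained in the union of $k$ compact flow-invariant sets, lying over $\Omega_1,\dots,\Omega_k$. Choose $\theta_j\in C_c^\infty(\Omega_j)$ equal to $1$ on $\Omega_j\cap\{\varrho\geq\frac12+2\delta\}$. Then $B_3-\sum_jB_3M_{\theta_j}$ is smoothing.

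Let $Q_j$ and $B_{3,j}$ be the operators built from $h_j$ in place of $h$. The complete symbols of $Q$ and $B_3$ depend locally on the metric. Over $\Omega_j$ they therefore coincide with those of $Q_j$ and $B_{3,j}$. By propagation of singularities and Duhamel's formula, the operator
$$e^{-itQ}B_3M_{\theta_j}-e^{-itQ_j}B_{3,j}$$
has a kernel which is smooth in all variables, including $t$. A dilation induces a unitary equivalence between the pair $(Q_j,B_{3,j})$ and the corresponding pair for $h_0$. Denote by $n^0_{B_3}$ the measure $n_{B_3}$ for $h_0$. Taking traces, we obtain
$$(n_{B_3}*\eta)(\omega)=k\,(n^0_{B_3}*\eta)(\omega)+O(\omega^{-\infty}),\qquad\hat\eta\in C_c^\infty(\bbR).$$
By \eqref{limit}, the limit measures of $n_{B_3}$ are $k$ times those of $n^0_{B_3}$.

Under rotations of $\bbS^{d-1}$, the harmonics of degree $\ell$ on $\bbS^d$ split into the harmonics of degrees $0,1,\dots,\ell$ on $\bbS^{d-1}$, each taken once. Together with \eqref{round_eigen}, this shows that along $\omega=L+\frac d2$ the limit measure of $n^0_{B_3}$ is
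$$\bar b\,m_0\sum_{j\in\bbZ}\delta_{j+1/2},\qquad\bar b=(d-1)\int_0^1b_3(c)c^{d-2}dc=1-2^{1-d}+o_\delta(1).$$
As in \eqref{round_y}, we conclude that $y_{B_3}(L+\frac d2)\to k\bar bm_0/24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
By Lemmas \ref{chain_curvature} and \ref{chain_oscillation},
$$\liminf_{L\to\infty}y(L+\tfrac d2)-a(h)\geq\frac{km_0}{24}\,\vartheta+O(1)+o_\delta(1).$$
Here $\vartheta=\frac12$ if $d=2$. If $d=3$ and $p\geq20$, then $2s\leq0.3$, and
$$\vartheta=\frac34-(1+2s)\Big(\frac23-\frac1{2\sqrt3\,\pi}\Big)>0.75-1.3\cdot0.575>0.$$
We choose first $k$ large and then $\delta$ small, so that the lower limit is positive. By Proposition \ref{two_terms}, $\cR(L+\frac d2)>\cR^{\scl}(L+\frac d2)$ for all large $L$. Lemma \ref{legendre}(i) completes the proof.
\end{proof}

Corollary \ref{cor_main} follows from Theorems \ref{thm_binding} and \ref{thm_low}.

\section{The semiclassical bound in higher dimensions}\label{sec_high}

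In this section $d\geq3$ and $f=e^{s\phi}$ is an arbitrary regular function. We first bound the oscillating term by the periods of the closed geodesics, and then bound the periods by the integral $D$ from \eqref{total_scal}.

\begin{lemma}\label{periods}
We have
$$\limsup_{\omega\to\infty}y(\omega)\leq\frac1{24}\int\Big(\frac{2\pi}\tau\Big)^2dm.$$
\end{lemma}
\begin{proof}
The function $(2\pi/\tau)^2$ is bounded and upper semicontinuous. It is therefore enough to prove the bound with an arbitrary continuous function $\Theta>(2\pi/\tau)^2$ in its place.

Fix $\varepsilon>0$. Choose finitely many smooth real functions $\alpha_i$ on the cosphere bundle such that $\sum_i\alpha_i^2=1$ and the oscillation of $\Theta$ on each $\operatorname{supp}\alpha_i$ is less than $\varepsilon$. Let $A_i$ be an operator of order $0$ with principal symbol $\alpha_i$ and $\WF(A_i)\subset\operatorname{supp}\alpha_i$. Set $B_i=A_i^*A_i$.

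The operator $I-\sum_iB_i$ has order $-1$, so $y=\sum_iy_{B_i}+O(\omega^{-1})$. We apply Lemma \ref{bohr} to $B_i$, with $T$ defined by $(2\pi/T)^2=\max_{\operatorname{supp}\alpha_i}\Theta$. Summing over $i$, we obtain $24\limsup y\leq\int(\Theta+\varepsilon)\,dm$.
\end{proof}

\begin{lemma}\label{fenchel}
We have
$$\int\Big(\frac{2\pi}\tau\Big)^2dm<(d-1)\,c_dD.$$
\end{lemma}
\begin{proof}
The geodesics through the point at infinity form a set of measure zero. We view every other geodesic as a curve in $\bbR^d$. Its Euclidean unit tangent $\theta$ satisfies
$$\frac{d\theta}{dt}=e^{-\phi}\big(\nabla\phi-\langle\theta,\nabla\phi\rangle\theta\big),$$
where $t$ is the arc length in the metric $h$. Let $F(x,\theta)$ be the Euclidean length of the right hand side. Averaging over $\theta$, we obtain
$$\int F^2dm=dc_d\cdot\frac{d-1}d\int_{\bbR^d}e^{(d-2)\phi}|\nabla\phi|^2dx=(d-1)c_dD.$$

By the theorem of Fenchel and Borsuk \cite{Fenchel}, \cite{Borsuk}, a closed curve in $\bbR^d$ has total curvature at least $2\pi$. Thus $\int_0^\tau F\,dt\geq2\pi$ along each closed geodesic, and by the Cauchy--Schwarz inequality
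$$\Big(\frac{2\pi}\tau\Big)^2\leq\frac1\tau\int_0^\tau F^2dt.$$
The flow preserves $m$. By the ergodic theorem, $F^2$ and its time average have the same integral over the invariant set $\{\tau<\infty\}$. Hence
$$\int\Big(\frac{2\pi}\tau\Big)^2dm\leq\int F^2dm.$$
Equality would force $F=2\pi/\tau\leq2\pi/T_0$ almost everywhere. This is impossible, since $e^{-\phi}|\nabla\phi|\to\infty$ as $|x|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_high}]
By \eqref{def_a} and \eqref{total_scal},
$$24\,a(h)=(d+2s-2)(d-2)\,c_dD.$$
The inequality $(d+2s-2)(d-2)\geq d-1$ holds for all $s>0$ if $d\geq4$. If $d=3$, it holds for $s\geq\frac12$, that is, for $p\leq6$. In these cases Lemmas \ref{periods} and \ref{fenchel} give $\limsup y<a(h)$. By Proposition \ref{two_terms}, $\cR(\omega)<\cR^{\scl}(\omega)$ for all large $\omega$. Lemma \ref{legendre}(ii) completes the proof.
\end{proof}

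\begin{thebibliography}{99}
\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993).
\bibitem{Borsuk} K. Borsuk, \emph{Sur la courbure totale des courbes ferm\'ees}, Ann. Soc. Polon. Math. 20 (1947).
\bibitem{Cwikel} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. 106 (1977).
\bibitem{DG} J. J. Duistermaat, V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).
\bibitem{Fenchel} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. 101 (1929).
\bibitem{Frank} R. L. Frank, \emph{Cwikel's theorem and the CLR inequality}, J. Spectr. Theory 4 (2014); arXiv:1206.3325.
\bibitem{FGL} R. L. Frank, D. Gontier, M. Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021).
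\bibitem{FI} R. L. Frank, P. Ivanisvili, \emph{The sharp Lieb--Thirring inequality in two dimensions at small exponents}, arXiv:2612.36743.
\bibitem{FL} R. L. Frank, E. H. Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations 39 (2010).
\bibitem{GGM} V. Glaser, H. Grosse, A. Martin, \emph{Bounds on the number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys. 59 (1978).
\bibitem{HR} B. Helffer, D. Robert, \emph{Riesz means of bounded states and semi-classical limit connected with a Lieb--Thirring conjecture II}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990).
\bibitem{Hormander_Bohr} L. H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. 2 (1954).
\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.
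\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, \emph{Cwikel's bound reloaded}, Invent. Math. 231 (2023).
\bibitem{KV} M. Kontsevich, S. Vishik, \emph{Geometry of determinants of elliptic operators}, in: Functional analysis on the eve of the 21st century, Vol. 1, Birkh\"auser, 1995.
\bibitem{LSZ} G. Levitina, F. Sukochev, D. Zanin, \emph{Cwikel estimates revisited}, Proc. Lond. Math. Soc. 120 (2020).
\bibitem{Lieb_orth} E. H. Lieb, \emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions}, J. Funct. Anal. 51 (1983).
\bibitem{Lieb_HLS} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).
\bibitem{OpenAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint, 2026, github.com/openai/math.
\bibitem{RS} L. Read, M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.
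\bibitem{Rumin} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. 20 (2010).
\bibitem{SV} Yu. Safarov, D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.
\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).
\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton Univ. Press, 1981.
\end{thebibliography}

\end{document}
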